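\documentclass[aps,prd,12pt,tightenlines,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\def\R{\mathbb{R}}
\def\C{\mathcal{C}}
\def\B{\mathcal{B}}
\def\eps{\varepsilon}
\def\br#1{\langle #1\rangle}
\def\one{\mathbf{1}}
\def\aaa{\mathsf{a}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Linear and nonlinear tails at the stability threshold:\\ exact decay rates without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the late-time tails of small solutions of $\Box u+Vu=F(u)$ in three dimensions, without symmetry, for powers $p>1+\sqrt2$ and potentials $V\sim r^{-k}$, $k>2$, of any size with $-\Delta+V\ge0$. The known rate $t^{-\min(k,p-1)}$ persists up to the threshold of linear stability and fails there. At the threshold the generic defocusing tail is $t^{-(p-1)/p}$ for $p\le(3+\sqrt5)/2$. For larger $p$ it is $t^{-1/(p-1)}$, with an amplitude that depends on the data only through its sign.
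\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the real semilinear wave equation
\begin{equation}\label{eq}
 \Box u+Vu=F(u),\qquad \Box=\partial_t^2-\Delta,\qquad x\in\R^3,
\end{equation}
with small initial data $(\eps f,\eps g)$, where $f\in C^1$ and $g\in C^0$ vanish for $r=|x|>R$. The question is how $u(t,x)$ behaves at fixed $x$ as $t\to\infty$. No symmetry is assumed. Our standing hypotheses are:
\begin{itemize}
\item[(V)] $V$ is continuous, $|V|\le C(1+r)^{-k}$ with $k>2$, $r^kV(r\omega)\to V_0(\omega)$ for each $\omega\in\mathbb S^2$, and $H=-\Delta+V\ge0$.
\item[(F)] $F$ is locally Lipschitz and $F(u)=F_0(u)+o(|u|^p)$ as $u\to0$, where $F_0(u)=b_\pm|u|^p$ for $\pm u\ge0$, and $p>1+\sqrt2$.
\end{itemize}
If $H\ge0$ fails there are exponentially growing linear waves, and for $p<1+\sqrt2$ small solutions may blow up \cite{John}.

Szpak, Bizo\'n, Chmaj and Rostworowski \cite{SBCR}, building on \cite{ST,Sz}, showed that the tail is proportional to $t^{-q}$, where
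\[
 q=\min(k,p-1),
\]
and found its amplitude to leading order. They assumed spherical symmetry, a small potential, and an analytic $F$ with integer $p\ge3$. We remove these restrictions, and so reach the edge of linear stability, where a different law takes over.

Potentials satisfying (V) are of two kinds. For a \emph{subcritical} potential $H\phi=0$ has a solution with $\phi\to1$ at infinity, and we show that $t^qu\to E\phi$ with an exact formula for $E$ (Theorem~\ref{T:sub}). A \emph{critical} potential has a zero-energy resonance, that is, a solution of $H\psi=0$ with $r\psi\to1$. In a family $\lambda V$ this is the case at the last coupling before a bound state appears. Our main result (Theorems~\ref{T:main} and~\ref{T:exc}) treats critical potentials and the defocusing sign $F_0(u)=-b|u|^{p-1}u$, $b>0$. Put
\begin{equation}\label{const}
 p_*=\frac{3+\sqrt5}2,\qquad \kappa=\frac1{4\pi}\int\psi^{p+1}dx,\qquad m=\frac1{4\pi}\int g\psi\,dx .
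\end{equation}
If $m\ne0$ and $\eps$ is small, then
\begin{equation}\label{law}
 u(t,x)\cong\sgn(m)\,\psi(x)\times
 \begin{cases}
 \big[(p-1)b\kappa\,t\big]^{-1/(p-1)},& p>p_*,\\[3pt]
 -c_\eps\,t^{-(p-1)/p},& p<p_*,
 \end{cases}
\end{equation}
where $c_\eps>0$ and $c_\eps^p/\eps\to2^{p-2}|m|/(b\kappa^2)$ as $\eps\to0$. Above $p_*$ the tail forgets the size of the data, and below $p_*$ it has the opposite sign. We also treat $p=p_*$ and $m=0$. For example, $V=-3(1+r^2)^{-2}$ and $F=-u^3$ give $u\cong\pm[\frac\pi2(1+r^2)t]^{-1/2}$, instead of the rate $t^{-2}$ of \cite{SBCR}.

Much has been learned about tails since \cite{SBCR}. Hintz \cite{Hintz} obtained the leading linear tail without symmetry, and Morgan and Wunsch \cite{MW} proved linear decay for fractional fall-off. Luk and Oh \cite{LO} and Looi and Xiong \cite{LX} derived nonlinear tails from the radiation field, for smooth nonlinearities and coefficients with expansions at infinity. Mei, Wei and Yang \cite{MWY} found sharp rates for large defocusing waves with real powers on Schwarzschild spacetime. Our subcritical formula has the form found in \cite{LO}; what it adds is that $k$ and $p$ are real and no derivatives of $V$ are needed. None of these works allows a zero-energy resonance. It is known that a resonance prevents linear waves from decaying, see e.g.\ \cite{KS}, so the decay (\ref{law}) is a purely nonlinear effect. We are not aware of an earlier determination of this tail.

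Our approach is to show that $u\approx B(t)\psi(x)$, where
\[
 \dot B\approx\kappa F_0(B)+Dt^{1-p}.
\]
The first term is radiation damping of the resonance, and the second is the nonlinear backscattering computed in \cite{SBCR}. Their competition produces $p_*$. An exact first-order equation of similar type is known for nonlinearities concentrated at a point \cite{NP,Kop}. The weighted norms are John's \cite{John}. The inversion in Theorem~\ref{T:inv} is in the spirit of the Wiener theorem of Beceanu and Goldberg \cite{BG}, and Theorem~\ref{T:rep} uses a standard device of renewal theory.

Section~II contains the linear theory. Sections~III and~IV treat the nonlinear equation below and at the threshold. Three lemmas are proved in the appendix. Large data are not considered.

\subsection*{Notation}

Put $\br s=1+|s|$, $\xi=t+r$ and $\eta=t-r$. The relation $u\cong c(x)t^{-\alpha}$ means that $t^\alpha u(t,x)\to c(x)$ locally uniformly in $x$, and $c=0$ is allowed. We take $R\ge1$ and prescribe the data at a time $t=\tau\ge2R$ of our choice, which does not affect the tails. Solutions are extended by zero to $t<\tau$, so they vanish outside $\C=\{t\ge2,\ \eta\ge1\}$. For $\alpha>1$ let
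\[
 W_\alpha=\xi^{-1}\eta^{1-\alpha}\,\one_\C .
\]
Let $X_\alpha$ be the space of Borel functions with $|u|\le CW_\alpha$, the least $C$ being $\|u\|_\alpha$. Let $\B$ be the space of bounded Borel functions on $\R^{1+3}$ with the supremum norm. We set
\[
 L_0N(t,x)=\int\frac{N(t-|x-y|,y)}{4\pi|x-y|}\,dy,\qquad
 G_\zeta U(x)=\int\frac{e^{-\zeta|x-y|}U(y)}{4\pi|x-y|}\,dy,\qquad G=G_0 .
\]
The free wave with data $(f,g)$ is $I_0(f,g)$. By Kirchhoff's formula it is $O(\br{t-\tau}^{-1})$, vanishes for $|\eta-\tau|>R$, and has time integral $Gg$. A solution of (\ref{eq}) is a function, continuous for $t\ge\tau$, with
\[
 u=\eps I_0(f,g)+L_0(F(u)-Vu).
\]
Picard iteration gives a unique local solution, which continues as long as it stays bounded.

The radiation field of $u$ is $h_u(\eta,\omega)=\lim_{r\to\infty}ru(\eta+r,r\omega)$, and $\iint$ denotes integration over $\R\times\mathbb S^2$ with respect to $d\eta\,d\omega$. A star denotes convolution in $t$ and a hat the Laplace transform in $t$.

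\section{Linear case}

\subsection{Inversion of the integral equation}

A bounded function with $|U|\le CG(\br r^{-k}|U|)+C\br r^{-1}$ is $O(\br r^{-1})$. This follows by iterating $G\br r^{-\gamma}\le C\br r^{-\min(\gamma-2,1)}$, valid for $\gamma>2$, $\gamma\ne3$.

We call $V$ subcritical if $I+GV$ is injective on bounded functions, and critical otherwise. In the first case, since $GV$ is compact, we can define $\phi=(I+GV)^{-1}1$.

In the second case let $\psi\ne0$ be a real element of the kernel. Then $\psi=O(\br r^{-1})$, $\psi\in\dot H^1$, and the nonnegative form $\mathcal E(U)=\int(|\nabla U|^2+V|U|^2)$ vanishes at $\psi$. So $|\psi|$ minimizes $\mathcal E$, solves $H|\psi|=0$, and has no zeros by Harnack's inequality. Hence the kernel is spanned by one function $\psi>0$. We have $r\psi\to c_0=-\frac1{4\pi}\int V\psi$. The spherical mean $\Psi$ of $r\psi$ obeys $|\Psi''|\le Cr^{-k}\Psi$. If $c_0$ were zero, we would get $\Psi(r)\le C\int_r^\infty s^{1-k}\Psi\,ds$, and so $\Psi=0$ for large $r$. We may therefore normalize
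\[
 r\psi\to1,\qquad \int V\psi=-4\pi .
\]

We remove the resonance by adding a dissipative term of rank one. Let $\chi=0$ if $V$ is subcritical. If $V$ is critical, fix a real $\chi\in C_c^\infty(\{r<1\})$ with $\int\chi\psi=1$. With $u_\chi=\int u\chi\,dx$, define
\[
 \aaa[u](t)=2u_\chi(t)-\int_0^\infty e^{-s}u_\chi(t-s)\,ds,\qquad Tu=L_0(Vu+\chi\,\aaa[u]).
\]
Then $T(e^{\zeta t}U)=e^{\zeta t}T_\zeta U$, where
\[
 T_\zeta U=G_\zeta\big(VU+\mu(\zeta)U_\chi\,\chi\big),\qquad \mu(\zeta)=2-\frac1{1+\zeta}.
\]
In the critical case, let $Z$ be bounded, $e$ constant and $N=O(\br r^{-\gamma})$ with $\gamma>2$. Integrating against $-V\psi$ and using $G(-V\psi)=\psi$, we find that
\begin{equation}\label{pair}
 (I+T_0)Z=GN+e\quad\Longrightarrow\quad Z_\chi=\int N\psi+4\pi e .
\end{equation}

\begin{Theorem}\label{T:inv}
The operator $I+T$ has a bounded inverse $S$ on $\B$, which preserves every closed $T$-invariant subspace. If $w_n$ is bounded in $\B$ and tends to zero locally uniformly, then so does $Sw_n$.
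\end{Theorem}

In particular $S$ is causal, so it can be applied to functions known only up to some time. It commutes with time translations. It preserves vanishing outside $\C$, and it preserves the class of functions that vanish for $t<\tau$ and are continuous for $t\ge\tau$.

\begin{proof}
Write $Tu(t,x)=\int u(t-s,y)\,\mathsf k_x(ds,dy)$. The measures $\mathsf k_x$ live on $s\ge0$. Their total variation is at most $CG\br r^{-k}$, which is bounded and vanishes at infinity. Their variation on $\{s+|y|\ge\ell\}$ tends to zero as $\ell\to\infty$, uniformly in $x$. Thus $T$ preserves bounded locally uniform convergence. Below, $\lambda\in[0,1]$.

\emph{Step 1: $I+\lambda T_{i\theta}$ is invertible on bounded functions for real $\theta$.} Since $T_{i\theta}$ is compact, it suffices to prove injectivity. Let $U=-\lambda G_{i\theta}N$ with $N=VU+\mu U_\chi\chi$. Then $U=O(\br r^{-1})$ and $N\in L^1\cap L^\infty$. For $\theta=0$ we obtain
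\[
 (1-\lambda)\int|\nabla U|^2+\lambda\,\mathcal E(U)+\lambda|U_\chi|^2=0 .
\]
So either $U=0$, or $\lambda=1$, $U_\chi=0$ and $(I+GV)U=0$. By the choice of $\chi$ the latter also gives $U=0$. For $\theta\ne0$, the imaginary part of $\int\bar NU$ gives
\[
 -\frac{\theta}{1+\theta^2}|U_\chi|^2=\frac{\lambda\theta}{16\pi^2}\int_{\mathbb S^2}\Big|\int e^{i\theta\omega\cdot x}N\,dx\Big|^2d\omega .
\]
Hence $U_\chi=0$ and $(I+\lambda G_{i\theta}V)U=0$. By the theorems of Agmon and Kato \cite{AK}, for a bounded real potential of order $r^{-1-\delta}$, $\delta>0$, and real $\theta\neq0$, this operator is injective on $L^2(\br r^{-2s}dx)$ for $s>\frac12$ close to $\frac12$. So $U=0$.

\emph{Step 2: a continuous $u\in\B$ with $(I+\lambda T)u=0$ vanishes.} Let $\varphi$ be a Schwartz function with Fourier support in $(\theta-\delta,\theta+\delta)$, and put $Z=e^{-i\theta t}(\varphi*u)$. Bernstein's inequality gives $|Z(t-s,y)-Z(t,y)|\le\min(2,\delta s)\sup|Z|$. Therefore
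\[
 |(I+\lambda T_{i\theta})Z(t,\cdot)|\le o(1)\sup|Z|\qquad(\delta\to0),
\]
uniformly in $t$. By Step~1, $Z=0$ if $\delta\le\delta(\theta)$. A partition of unity in frequency gives $u=0$.

\emph{Step 3: if $u_n$ is bounded and $w_n=(I+\lambda_nT)u_n\to0$ locally uniformly, then $u_n\to0$ locally uniformly.} Write $T=T'+T''$ with $T'=L_0V$. Then
\[
 T'^2u(t,x)=\int_{\R^6}\frac{V(x+y)V(x+y+y')}{16\pi^2|y||y'|}\,u(t-|y|-|y'|,x+y+y')\,dy\,dy' .
\]
The fraction is a continuous function of $x$ with values in $L^1(\R^6)$. The map $(y,y')\mapsto(|y|+|y'|,y+y')$ is a submersion off a closed null set, so it pushes $L^1(\R^6)$ forward into $L^1(\R^4)$. Hence $T'^2u(t,x)$ is the integral of $u$ against an element of $L^1(\R^4)$ depending continuously on $(t,x)$. The same holds for $T''u$, which by Duhamel's formula is the time convolution of $\aaa[u]$ with a continuous free wave.

By the Arzel\`a--Ascoli theorem, a subsequence of $T^2u_n=T'^2u_n+T'T''u_n+T''Tu_n$ converges locally uniformly. Since $u_n=w_n-\lambda_nTw_n+\lambda_n^2T^2u_n$, every subsequence of $u_n$ has a further subsequence converging locally uniformly to a function as in Step~2. That limit is zero.

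\emph{Step 4.} We claim that $\sup|u|\le C\sup|(I+\lambda T)u|$ uniformly in $\lambda$. Otherwise there are $u_n$ of norm one with $(I+\lambda_nT)u_n\to0$ in $\B$. Since $Tu_n$ is uniformly small for large $r$, after a time translation $|u_n(0,x_n)|\ge\frac12$ with $x_n$ bounded. This contradicts Step~3. The method of continuity in $\lambda$ now gives invertibility on $\B$ and on each closed invariant subspace. The last assertion follows from Step~3.
\end{proof}

\subsection{Optimal decay estimate}

Given $t_n\to\infty$, we call $u^e=\one_{\eta<t_n/4}\,u$ the early part of $u$. We write $U_n\rightsquigarrow U$ if $U_n(t_n+s,x)\to U(x)$ locally uniformly on $\{s\le0\}\times\R^3$.

\begin{Theorem}\label{T:dec}
Let $1<\alpha\le k$.
\begin{itemize}
\item[(a)] Suppose that $|u_n|\le CW_\alpha$ for $t\le t_n$ and $t_n^\alpha[(I+T)u_n-L_0(Vu_n^e)]\rightsquigarrow U$. Then $t_n^\alpha u_n\rightsquigarrow Z=(I+T_0)^{-1}U$ and $t_n^\alpha\aaa[u_n](t_n)\to Z_\chi$.
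\item[(b)] $S$ is bounded on $X_\alpha$.
\end{itemize}
\end{Theorem}

\begin{proof}
(a) The functions $U_n(s,x)=t_n^\alpha(u_n-u_n^e)(t_n+s,x)$ are uniformly bounded for $s\le0$. For bounded $(s,x)$ and large $n$ we have $u^e_n=0$ and $L_0(\chi\aaa[u_n^e])=O(e^{-t_n/2})$. So $\one_{s\le0}(I+T)(U_n-Z)$ is bounded and tends to zero locally uniformly. Theorem~\ref{T:inv} and causality give the first claim. The second follows by dominated convergence.

(b) If $w\in X_\alpha$, then $Sw$ is bounded and vanishes outside $\C$, so $Sw/W_\alpha$ is bounded on bounded time intervals. If (b) fails, there are $u_n=Sw_n$ and $\Lambda_n$ with
\[
 \|w_n\|_\alpha\to0,\qquad \sup_{t\le\Lambda_n}|u_n|/W_\alpha=1 .
\]
By Theorem~\ref{T:inv}, $\sup|u_n|\to0$. By Lemma~\ref{L:free}(d), $r|Tu_n|\le C\eta\sup|u_n|$. Hence $u_n/W_\alpha\to0$ uniformly on $\C\cap\{\eta\le\ell\}$ for every $\ell$.

The same is true on $\C\cap\{r\le\ell,\ t\le\Lambda_n\}$. Indeed, let $t_n\le\Lambda_n$ tend to infinity. For $t\le t_n$ we have
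\begin{equation}\label{dom}
 r^{1+\alpha}|Vu_n|\le Cr^{\alpha-k}\eta^{1-\alpha}\le C\eta^{1-k}\qquad(r\ge\eta).
\end{equation}
The left side tends to zero for bounded $\eta$, by the previous paragraph. So Lemma~\ref{L:far}(b) gives $t_n^\alpha L_0(Vu_n^e)\rightsquigarrow0$, and (a) gives $t_n^\alpha u_n\rightsquigarrow0$.

In particular $|\chi\aaa[u_n]|\le o(1)\br r^{-k}W_\alpha$. Now Lemma~\ref{L:free}(c) and $u_n=w_n-Tu_n$ yield $|u_n|\le(o(1)+C\ell^{2-k})W_\alpha$ for $t\le\Lambda_n$. This is a contradiction for large $\ell$.
\end{proof}

\begin{Theorem}\label{T:tail}
Let $1<\alpha\le k$, let $N$ be as in Lemma~\ref{L:far}(a), and suppose that $w=S(I_0(f,g)+L_0N)$ belongs to $X_\alpha$. Assume that
\begin{itemize}
\item[(i)] $r^{1+\alpha}|N|\le\gamma(\eta)$ with $\gamma\in L^1$, and $r^{1+\alpha}N(\eta+r,r\omega)\to N_\infty(\eta,\omega)$ as $r\to\infty$;
\item[(ii)] $\sup|L_0(\one_{\eta\ge\ell}N)|=o(\ell^{-\alpha})$ as $\ell\to\infty$.
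\end{itemize}
Then
\[
 w\cong e\,[(I+T_0)^{-1}1]\,t^{-\alpha},\qquad e=\frac{2^{\alpha-1}}{4\pi}\iint\big(N_\infty-\one_{\alpha=k}V_0h_w\big).
\]
If $V$ is critical, then also $\aaa[w]\cong4\pi e\,t^{-\alpha}$.
\end{Theorem}

\begin{proof}
The field $h_w$ exists by Lemma~\ref{L:far}(a). For any $t_n\to\infty$,
\[
 (I+T)w-L_0(Vw^e)=I_0(f,g)+L_0(N-N^e)+L_0\big((N-Vw)^e\big).
\]
Multiply by $t_n^\alpha$. In the sense of $\rightsquigarrow$, the first term tends to zero by Huygens' principle and the second by (ii). The third tends to $e$ by (i), (\ref{dom}) and Lemma~\ref{L:far}(b). Apply Theorem~\ref{T:dec}(a) and (\ref{pair}).
\end{proof}

\subsection{Restoring the resonance}

Let $V$ be critical. Put $\Gamma=SI_0(0,\chi)$, with these data given at time $0$, and $K=\aaa[\Gamma]$. After a time shift, Theorems~\ref{T:dec} and~\ref{T:tail} give
\begin{equation}\label{Gamma}
 |\Gamma(t,x)|\le CW_k(t+2,x),\qquad K\cong4\pi e_\Gamma t^{-k},\qquad e_\Gamma=-\frac{2^{k-1}}{4\pi}\iint V_0h_\Gamma .
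\end{equation}

\begin{Theorem}\label{T:rep}
There is a kernel $\Theta(t,x)$, vanishing for $t<0$ and for $\eta<-1$, such that
\begin{equation}\label{Theta}
 |\Theta|\le C\br r^{-1}\br\eta^{1-k},\qquad\int\Theta\,dt=\psi,\qquad\Theta\cong-\frac{e_\Gamma}{k-1}\,\psi\,t^{1-k},
\end{equation}
and every solution of (\ref{eq}) satisfies
\begin{equation}\label{rep}
 u=w+\Theta*(B+\dot B),\quad w=S\big(\eps I_0(f,g)+L_0F(u)\big),\quad B(t)=\frac1{4\pi}\int_{-\infty}^t\aaa[w] .
\end{equation}
\end{Theorem}

\begin{proof}
Put $a=\aaa[u]$ and add $L_0(\chi a)=I_0(0,\chi)*a$ to both sides of the integral equation. This gives $u=w+\Gamma*a$, and hence the renewal equation
\begin{equation}\label{renew}
 a-K*a=4\pi\dot B .
\end{equation}
For $\operatorname{Re}\zeta\ge0$ we have $|\hat\Gamma|\le C\br r^{-1}$, $\hat K=\mu\hat\Gamma_\chi$ and $(I+T_\zeta)\hat\Gamma=G_\zeta\chi$, that is,
\begin{equation}\label{lap}
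 (I+G_\zeta V)\hat\Gamma=(1-\hat K)G_\zeta\chi .
\end{equation}
Since $(I+T_0)\psi=G\chi$, we get $\hat\Gamma(0)=\psi$ and $\hat K(0)=1$. If $\hat K(\zeta)=1$ for some $\zeta\ne0$, then $\hat\Gamma(\zeta)$ is a nonzero element of the kernel of $I+G_\zeta V$. For imaginary $\zeta$ this contradicts \cite{AK}. For $\operatorname{Re}\zeta>0$ it makes $-\zeta^2$ an eigenvalue of $H\ge0$, which is also impossible.

Integrating (\ref{lap}) against $-V\psi$ gives
\[
 (1-\hat K)\int(-V\psi)\,G_\zeta\chi=\int V\psi\,(G-G_\zeta)(V\hat\Gamma).
\]
As $\zeta\downarrow0$, the integral on the left tends to $1$, and the kernel of $(G-G_\zeta)/\zeta$ tends boundedly to $1/4\pi$. Thus $(1-\hat K)/\zeta\to\frac1{4\pi}(\int V\psi)^2=4\pi$.

Let $J(t)=\one_{t\ge0}\int_t^\infty K$, $P_1=J-K$ and $P=\delta_0+P_1$. Then $\hat P=(1+\zeta)(1-\hat K)/\zeta$ has no zeros in $\operatorname{Re}\zeta\ge0$, and $\hat P(0)=4\pi$. The Paley--Wiener theorem \cite[Ch.~2]{GLS} states that in this situation, with $P_1\in L^1(\R_+)$, $P$ has a convolution inverse $Q=\delta_0+Q_1$ with $Q_1\in L^1(\R_+)$. Integrating (\ref{renew}) gives $J*a=4\pi B$. Therefore
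\begin{equation}\label{a}
 a=4\pi\,Q*(B+\dot B),\qquad 4\pi\hat Q(0)=1,
\end{equation}
and (\ref{rep}) holds with $\Theta=4\pi\,\Gamma*Q$.

It remains to estimate $Q_1$. From $P*Q=\delta_0$ we get
\[
 Q_1=-Q*P_1,\qquad tQ_1=-Q*Q*(tP_1).
\]
Since $tP_1=O(\br t^{2-k})$ is bounded, $Q_1=O(\br t^{-1})$. By Lemma~\ref{L:conv}, the second identity then gives $Q_1=O(\br t^{-\gamma})$ for some $\gamma>1$, and it improves any such $\gamma<k-1$ to $\min(\gamma+1,k-1)$. So $Q_1=O(\br t^{1-k})$. By (\ref{Gamma}), $tP_1\cong\frac{4\pi e_\Gamma}{k-1}t^{2-k}$, and one more use of the identity gives $4\pi Q_1\cong-\frac{e_\Gamma}{k-1}t^{1-k}$. Now (\ref{Theta}) follows from (\ref{Gamma}) and Lemma~\ref{L:conv}.
\end{proof}

\section{Nonlinear case below the threshold}

From now on $v=SI_0(f,g)$, $h=h_u$, and
\begin{equation}\label{E}
 E=\frac{2^{q-1}}{4\pi}\iint\big(\one_{q=p-1}F_0(h)-\one_{q=k}V_0h\big),\qquad
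 D=\frac{2^{p-2}}{4\pi}\iint F_0(h),
\end{equation}
whenever these integrals converge. In this section $\tau=2R$.

\begin{Theorem}\label{T:sub}
Let $V$ be subcritical. For small $\eps$ the solution is global, $\|u\|_q\le C\eps$, and
\[
 u\cong E\,\phi(x)\,t^{-q}.
\]
If $\bar V_0$ denotes the mean of $V_0$ over $\mathbb S^2$, then as $\eps\to0$
\[
 E=\begin{cases}-\eps\,\dfrac{2^{k-1}\bar V_0}{4\pi}\displaystyle\int g\phi+O(\eps^p),&k\le p-1,\\[8pt]
 \eps^p\,\dfrac{2^{p-2}}{4\pi}\displaystyle\iint F_0(h_v)+o(\eps^p),&k>p-1.\end{cases}
\]
\end{Theorem}

\begin{proof}
Here $\chi=0$ and $u=\eps v+SL_0F(u)$. Our hypotheses give $q>1+1/p$ and $(p-1)q>2$. By Theorem~\ref{T:dec}(b) and Lemma~\ref{L:free}(b), the continuous function $M(\Lambda)=\sup_{t\le\Lambda}|u|/W_q$ satisfies $M\le C\eps+CM^p$ while $M\le1$. Hence $u$ is global, $\|u\|_q\le C\eps$ and $\|u-\eps v\|_q\le C\eps^p$.

Apply Theorem~\ref{T:tail} with $\alpha=q$ and $N=F(u)$. Condition (i) holds with $\gamma=C\eta^{-p(q-1)}\one_{\eta\ge1}$ and $N_\infty=\one_{q=p-1}F_0(h)$. Condition (ii) follows from Lemma~\ref{L:free}(b), since $L_0(\one_{\eta\ge\ell}N)$ vanishes for $\eta<\ell$. This gives the tail.

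To expand $E$, insert $h=\eps h_v+O(\eps^p\eta^{1-q})$ in (\ref{E}). The function $U=\int v\,dt$ satisfies $U=G(g-VU)$. So Lemma~\ref{L:far}(a) and $1=\phi+GV\phi$ give $4\pi\int h_v\,d\eta=\int(g-VU)=\int g\phi$.
\end{proof}

In spherical symmetry, replacing $\phi$ by $1$ and $v$ by the free wave returns the coefficients of \cite{SBCR}.

\section{Nonlinear case at the threshold}

In this section $V$ is critical, and $p_*,\kappa,m$ are given by (\ref{const}). All estimates are uniform for $(f,g)$ in a bounded subset of $C^1\times C^0$, with $R$ fixed.

\subsection{Reduced equation}

Set
\[
 \sigma=\min\Big(\frac1{p-1},\frac{p-1}p\Big),\qquad\nu=p\sigma .
\]
Thus $\nu=p-1$ exactly when $p\le p_*$, and $\nu=1+\sigma$ exactly when $p\ge p_*$. In all cases
\[
 1+1/p<\nu\le\min(p-1,1+\sigma)<2,\qquad(p-1)\nu>2 .
\]
We choose the initial time $\tau=\eps^{1-p}$ and put
\[
 \beta(t)=\eps(t/\tau)^{-\sigma},\qquad\varrho=\eps^p\tau^\nu,\qquad\text{so that}\quad\beta^p=\varrho\,t^{-\nu}.
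\]
The solution vanishes for $\eta<\tau/2$. In (\ref{rep}) we write $w=\eps v+z$ with $z=SL_0F(u)$. By Theorem~\ref{T:dec}(b) and translation invariance,
\begin{equation}\label{v}
 |v|\le C\br r^{-1}\br{\eta-\tau}^{1-k},\qquad|\aaa[v]|\le C\br{t-\tau}^{-k}.
\end{equation}
Since $(I+T_0)\int v\,dt=Gg$, identity (\ref{pair}) gives $\int\aaa[v]\,dt=4\pi m$.

\begin{Theorem}\label{T:red}
Let $A\ge1$, and let $\eps$ be small depending on $A$. Suppose that the solution exists on $[\tau,\Lambda]$ and satisfies $|B|\le A\beta$ there.
\begin{itemize}
\item[(a)] For $t\le\Lambda$,
\[
 |u-z|\le C_A\frac{\beta(\eta)}{\br r},\qquad|z|\le C_A\varrho W_\nu,\qquad\Big|\dot B-\frac{\eps\aaa[v]}{4\pi}\Big|\le C_A\beta^p .
\]
In particular $\br r|u|\le C_A\eps(\eta/\tau)^{1-\nu}$.
\item[(b)] As $\eps\to0$, uniformly in $\Lambda$, in $t\in[\tau+\sqrt\tau,\Lambda]$ and in bounded $x$,
\[
 u=B\psi+o(\beta),\qquad\dot B=\kappa F_0(B)+o(\beta^p).
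\]
\item[(c)] If $\Lambda=\infty$ and $\eps$ is fixed, then as $t\to\infty$, uniformly in bounded $x$,
\[
 u=B\psi+o(t^{-\sigma}),\qquad\dot B=\kappa F_0(B)+Dt^{1-p}+o(t^{-\nu}).
\]
\end{itemize}
\end{Theorem}

\begin{proof}
Since $\varrho^{p-1}=\tau^{(p-1)\nu-p}$, Lemma~\ref{L:free}(b) reads
\begin{equation}\label{zp}
 L_0\big(\one_{\eta\ge\ell}(\varrho W_\nu)^p\big)\le C\tau^{2-p}(\ell/\tau)^{2-(p-1)\nu}\varrho W_\nu .
\end{equation}

(a) Suppose that $|z|\le M\varrho W_\nu$ up to some time, where $M\eps^{p-1}\le1$. Up to that time $|\aaa[z]|\le CM\beta^p$, so $|B|+|\dot B|\le CA\beta$ by (\ref{v}). Then (\ref{Theta}), (\ref{rep}), (\ref{v}) and Lemma~\ref{L:conv} give $|u-z|\le CA\beta(\eta)/\br r$. Hence $u$ is small and
\begin{equation}\label{Fb}
 |F(u)|\le C\big[A^p\varrho\,\eta^{-\nu}\br r^{-p}+M^p(\varrho W_\nu)^p\big]\one_{\eta\ge\tau/2}.
\end{equation}
Lemma~\ref{L:free}(a), (\ref{zp}) and Theorem~\ref{T:dec}(b) yield $|z|\le C_1(A^p+M^p\tau^{2-p})\varrho W_\nu$. Take $M=4C_1A^p$. For small $\eps$ the assumed bound improves by a factor $2$. As $z$ is continuous and vanishes at $t=\tau$, the bound holds up to $\Lambda$. This proves (a).

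(b), (c) Take a sequence of solutions and times $t_n\to\infty$ of one of two kinds: either $\eps_n\to0$ and $t_n\in[\tau_n+\sqrt{\tau_n},\Lambda_n]$, or the solution is fixed and $\Lambda=\infty$. Put $\beta_n=\beta(t_n)$, which tends to zero. Passing to a subsequence, assume $B(t_n)/\beta_n\to y$. It suffices to prove
\begin{equation}\label{goal}
 u/\beta_n\rightsquigarrow y\psi,\qquad\dot B(t_n)/\beta_n^p\to\kappa F_0(y)+e,
\end{equation}
where $e=0$ for the first kind and $e=\lim Dt_n^{1-p}/\beta_n^p$ for the second. By (a) and Lemma~\ref{L:far}(a), $D$ is well defined.

For $t=t_n+O(1)$ we have
\begin{equation}\label{lin}
 \eps|\aaa[v](t)|/\beta_n^p\le C\tau(t_n/\tau)^\nu\br{t_n-\tau}^{-k}\to0,
\end{equation}
because this is $O(\tau^{1-k/2})$ if $t_n\le2\tau$, and $O(t_n^{\nu-k})$ otherwise. So $\dot B=o(\beta_n)$ near $t_n$, and $(B+\dot B)/\beta_n\rightsquigarrow y$. In $\Theta*(B+\dot B)$, delays larger than $t_n/2$ contribute at most $Ct_n^{1-k}\int_0^{t_n}\beta=o(\beta_n)$ at bounded $x$. Dominated convergence applies to the other delays. Since also $w/\beta_n\rightsquigarrow0$, we get the first half of (\ref{goal}).

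Next we split the source in $\beta_n^{-p}L_0F(u)$ into three parts, and evaluate at $(t_n+s,x)$ with $s\le0$ and $(s,x)$ bounded.
\begin{itemize}
\item The part with $\eta\ge t_n/4$ and $r\le\ell$ converges to $F_0(y)\,G(\one_{r\le\ell}\psi^p)$, by the first half of (\ref{goal}).
\item The part with $\eta\ge t_n/4$ and $r>\ell$ is at most $C\ell^{2-p}+C\tau^{2-p}(t_n/\tau)^{2-(p-1)\nu}$, by (\ref{Fb}) and (\ref{zp}). The second term tends to zero for both kinds of sequence.
\item For the early part use Lemma~\ref{L:far}(b) with $\alpha=p-1$ and $\gamma_n=C\eps^p(\eta/\tau)^{-p(\nu-1)}\one_{\eta\ge\tau/2}$. For the first kind this part is at most $C\eps^p\tau\,t_n^{1-p}/\beta_n^p\le C\tau^{2-p}\to0$. For the second kind it tends to $e$.
\end{itemize}
Letting $n\to\infty$ and then $\ell\to\infty$, we obtain
\[
 \beta_n^{-p}(I+T)z\rightsquigarrow F_0(y)\,G\psi^p+e .
\]
Since $\nu<k$, (\ref{dom}) and Lemma~\ref{L:far}(b) give $\beta_n^{-p}L_0(Vz^e)\rightsquigarrow0$. Apply Theorem~\ref{T:dec}(a) to $z/\varrho$ and use (\ref{pair}). The result is
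\[
 \aaa[z](t_n)/\beta_n^p\to F_0(y)\int\psi^{p+1}+4\pi e .
\]
Together with (\ref{lin}), this is the second half of (\ref{goal}).
\end{proof}

\subsection{Optimal decay estimate}

\begin{Theorem}\label{T:main}
Let $V$ be critical and $F_0(u)=-b|u|^{p-1}u$ with $b>0$. Put $c_*=[(p-1)b\kappa]^{-1/(p-1)}$. For small $\eps$ the solution is global, $|u|\le C\eps$, and
\[
 u\cong c\,\psi(x)\,t^{-\sigma},\qquad\text{where}\quad
 \begin{cases}
 b\kappa|c|^{p-1}c=D,&p<p_*,\\
 b\kappa|c|^{p-1}c=\sigma c+D,&p=p_*,\\
 c\in\{-c_*,0,c_*\},&p>p_* .
 \end{cases}
\]
Moreover $D=-2^{p-2}\eps\,(m/\kappa+o(1))$ as $\eps\to0$. If $m\ne0$ and $\eps$ is small depending also on $m$, then $c\ne0$. More precisely, (\ref{law}) holds for $p\ne p_*$, and $c=c_*\sgn m+O(\eps)$ for $p=p_*$.
\end{Theorem}

\begin{proof}
\emph{Global existence.} Choose $A>2+\frac1{2\pi}\int|\aaa[v]|$ with $b\kappa A^p>A+1$, and put $t_1=\tau+\sqrt\tau$. While $|B|\le A\beta$ and $t\le t_1$, Theorem~\ref{T:red}(a) gives
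\[
 B(t)=\frac\eps{4\pi}\int_\tau^t\aaa[v]+O(\eps\tau^{-1/2}).
\]
So for small $\eps$ we have $|B|<A\beta$ on $[\tau,t_1]$, and
\begin{equation}\label{start}
 B(t_1)=\eps(m+o(1)).
\end{equation}
At a first later time with $|B|=A\beta$ we would have $\frac d{dt}|B|\ge-A\sigma\beta/t\ge-A\beta^p$, because $\beta^{p-1}\ge1/t$. But Theorem~\ref{T:red}(b) gives $\frac d{dt}|B|\le(1-b\kappa A^p)\beta^p$ there, a contradiction. Hence $|B|<A\beta$ throughout. By Theorem~\ref{T:red}(a), $|u|\le C\eps$ and the solution is global.

\emph{The limit.} Fix $\eps$ and let $y=t^\sigma B$, a bounded function. The new time $\vartheta=\int_\tau^t s^{\sigma-\nu}ds$ tends to infinity, since $\nu-\sigma\le1$. By Theorem~\ref{T:red}(c),
\[
 \frac{dy}{d\vartheta}=\Phi(y)+o(1),\qquad\Phi(y)=-b\kappa|y|^{p-1}y+\one_{p\ge p_*}\sigma y+\one_{p\le p_*}D .
\]
At late times $y$ can cross a level where $\Phi\ne0$ in one direction only. Since $\Phi$ has finitely many zeros, $y$ converges to some $c$, and then $\Phi(c)=0$. Theorem~\ref{T:red}(c) gives $u\cong c\psi t^{-\sigma}$.

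\emph{The constant $D$.} Let $Y'=\kappa F_0(Y)$ with $Y(1)=m$. By (\ref{start}), Theorem~\ref{T:red}(b) and Gronwall's inequality,
\begin{equation}\label{slow}
 B(s\tau)/\eps\to Y(s),\qquad\dot B(s\tau)/\eps\to0\qquad(\eps\to0),
\end{equation}
locally uniformly in $s>1$. We claim that $h(s\tau,\omega)/\eps\to Y(s)$ for $s>1$.

The term $\eps v$ contributes $o(\eps)$ to $h(s\tau,\omega)$, by (\ref{v}). To estimate $z$, cut $F(u)$ into the pieces with $j+2\le\eta<j+3$, $j\ge0$. Each is bounded by $C\eps^p\br r^{-p}$. Lemma~\ref{L:free}(a) and Theorem~\ref{T:dec}(b), shifted in time by $j$, give $|z|\le C\eps^p\sum_jW_\nu(t-j,x)$. Thus $r|z|\le C\eps^p\eta^{2-\nu}$, which is $O(\eps\tau^{1-\nu})=o(\eps)$ at $\eta=s\tau$. Finally,
\[
 r\,\Theta*(B+\dot B)(\eta+r,r\omega)=\int r\Theta(r+s',r\omega)\,(B+\dot B)(\eta-s')\,ds' .
\]
This kernel is $O(\br{s'}^{1-k})$ uniformly in $r$, and its integral is $r\psi\to1$. Since $|B+\dot B|\le C\eps$, the claim follows from (\ref{slow}).

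We also have $|h(s\tau,\omega)|\le C\eps s^{1-\nu}$, and $h=0$ for $s<1-R/\tau$. By dominated convergence and $\eps^p\tau=\eps$,
\[
 D/\eps\to2^{p-2}\int_1^\infty F_0(Y)\,ds=\frac{2^{p-2}}\kappa\big(Y(\infty)-m\big)=-\frac{2^{p-2}m}\kappa .
\]
This proves (\ref{law}) for $p<p_*$.

\emph{The sign for $p\ge p_*$.} Here $\beta=t^{-\sigma}$, so by Theorem~\ref{T:red}(b)
\begin{equation}\label{bar}
 t\dot y=\sigma y-b\kappa|y|^{p-1}y+o(1)\qquad(\eps\to0),
\end{equation}
uniformly in $t\ge t_1$. Also $y(t_1)=m+o(1)$. Fix $0<c_1<\min(|m|,c_*)$. For small $\eps$, the function $y\sgn m$ starts above $c_1$, and its derivative is positive whenever it equals $c_1$. So $c\sgn m\ge c_1$. The remaining assertions follow from $\Phi(c)=0$ and $D=O(\eps)$.
\end{proof}

For $p>p_*$ it remains to describe the solutions with $c=0$. Their tail has the form of the time integral of the subcritical one.

\begin{Theorem}\label{T:exc}
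In Theorem~\ref{T:main} let $p>p_*$. If $c=0$, then
\[
 u\cong-\frac E{q-1}\,\psi(x)\,t^{1-q},
\]
with $E$ given by (\ref{E}). There are arbitrarily small nonzero solutions with $c=0$.
\end{Theorem}

\begin{proof}
Fix the solution; constants may now depend on it. We have $\nu=1+\sigma<q$ and $w\in X_\nu$. We first show that $w\in X_q$. For $\alpha\in\{\nu,q\}$ and $w'\in X_\alpha$ define
\[
 \mathcal Uw'=w'+\Theta*\Big[\frac{\one_{t\ge\tau}}{4\pi}\Big(\aaa[w']-\int_t^\infty\aaa[w']\Big)\Big].
\]
By (\ref{Theta}) and Lemma~\ref{L:conv}, $|\mathcal Uw'|\le C\|w'\|_\alpha\br r^{-1}\eta^{1-\alpha}\one_\C$. Since $B(\infty)=0$, we have $u=\mathcal Uw$.

As $c=0$, we have $B+\dot B=o(t^{-\sigma})$. So (\ref{rep}) gives $|u|\le CW_\nu+\br r^{-1}o(\eta^{-\sigma})$. Let $n_\ell=\one_{\eta\ge\ell}F(u)/u$, with $n_\ell=0$ where $u=0$. Then
\[
 |n_\ell|\le\one_{\eta\ge\ell}\,\eta^{-1}\big(C\xi^{1-p}+o(1)\br r^{1-p}\big)\qquad(\ell\to\infty).
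\]
By Lemma~\ref{L:free}(a) and Theorem~\ref{T:dec}(b), for large $\ell$ the linear map $\mathcal Kw'=SL_0(n_\ell\,\mathcal Uw')$ has norm at most $\frac12$ on both $X_\nu$ and $X_q$. By the same estimates,
\[
 w-\mathcal Kw=\eps v+SL_0\big(\one_{\eta<\ell}F(u)\big)\in X_q .
\]
The Neumann series for $w$ therefore converges in $X_q$. Hence $w\in X_q$ and $|u|\le C\br r^{-1}\eta^{1-q}$.

Now Theorem~\ref{T:tail} applies to $w$ with $\alpha=q$ and $N=F(u)$. Indeed, (i) holds as in Theorem~\ref{T:sub}, and the quantity in (ii) is $O(\ell^{-p(q-1)})$ with $p(q-1)>q$. Thus $\dot B\cong et^{-q}$ and $B\cong-\frac e{q-1}t^{1-q}$. By (\ref{Theta}), (\ref{rep}) and Lemma~\ref{L:conv},
\[
 u\cong-\frac1{q-1}\Big(e+\one_{q=k}\,e_\Gamma\int(B+\dot B)\,dt\Big)\psi\,t^{1-q}.
\]
If $q<k$, the second term is absent and $e=E$. If $q=k$, then $h=h_w+h_\Gamma*a$, and $\int a=\int(B+\dot B)$ by (\ref{a}). So the bracket is again $E$.

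Finally, take a continuous path of nonzero data joining a pair with $m>0$ to a pair with $m<0$, and fix a small $\eps$. By (\ref{bar}), $c=\pm c_*$ if and only if $\pm y(t)>c_*/2$ for some $t\ge t_1$. Both conditions are open, by continuous dependence on finite time intervals. Each holds at one end of the path. Hence $c=0$ somewhere on it.
\end{proof}

We close with the other signs of the nonlinearity. If $p\ge p_*$ and $mF_0(m)<0$, the two barriers in the proof of Theorem~\ref{T:main} keep $y\sgn m$ between $c_1$ and $A$, so only one side of $F_0$ is used. For such data the conclusions of that theorem hold with $b=|F_0(\sgn m)|$. This covers even powers such as $\pm u^4$.

If $mF_0(m)>0$, the solution of $Y'=\kappa F_0(Y)$, $Y(1)=m$, blows up. On any compact part of its lifespan we may take $A>\max s^\sigma|Y(s)|$, and (\ref{slow}) follows as before. By Theorem~\ref{T:red}(b), $\sup|u|/\eps\to\infty$ as $\eps\to0$. So the sign condition in Theorem~\ref{T:main} cannot be dropped.

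\appendix*
\section{Lemmas}

\begin{Lemma}\label{L:free}
Let $\alpha>1$ and $\ell\ge1$, and restrict all sources to $\C$.
\begin{itemize}
\item[(a)] If $\alpha\le p-1$, then
\[
 L_0(\br r^{-p}\eta^{-\alpha})\le CW_\alpha,\qquad L_0(\one_{\eta\ge\ell}\,\xi^{1-p}\br r^{-1}\eta^{-\alpha})\le C\ell^{1-\alpha}W_\alpha .
\]
\item[(b)] If $1+1/p<\alpha\le p-1$, then $L_0(\one_{\eta\ge\ell}W_\alpha^p)\le C\ell^{2-(p-1)\alpha}W_\alpha$.
\item[(c)] If $\alpha\le k$, then $L_0(\one_{r\ge\ell,\,\eta\ge\ell}\br r^{-k}W_\alpha)\le C\ell^{2-k}W_\alpha$.
\item[(d)] On $\C$, $rL_0(\one_{r\ge\ell}\br r^{-1-\alpha})\le C\ell^{1-\alpha}\eta$.
\end{itemize}
For $\ell=1$, (c) and (d) also hold without the indicator functions.
\end{Lemma}

\begin{proof}
For a radial source $N=n(\xi,\eta)\ge0$ supported in $\C$, the function $L_0N$ vanishes outside $\C$. On $\C$ the radial Duhamel formula gives
\[
 L_0N(t,x)=\frac1{8r}\int_{t-r}^{t+r}d\xi\int_1^{t-r}(\xi-\eta)\,n(\xi,\eta)\,d\eta,
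\]
where at $r=0$ the average over $\xi$ is read as the value at $\xi=t$. Integrating in $\xi$ first gives (d).

Since $r^{-1}\int_{t-r}^{t+r}\xi^{-\alpha}d\xi\le CW_\alpha$, for the other parts it suffices to bound $\int_1^\xi(\xi-\eta)n\,d\eta$ by $\xi^{-\alpha}$ times the stated constant. In (a), the two integrals are at most $C\int_1^\xi\br{\xi-\eta}^{1-p}\eta^{-\alpha}d\eta\le C\xi^{-\alpha}$ and $C\xi^{1-p}\ell^{1-\alpha}$. In (b), the integral vanishes for $\xi<\ell$ and is otherwise at most $C\xi^{1-p}\ell^{1-p(\alpha-1)}$. In (c), the range $\eta\ge\xi/2$ gives at most $C\xi^{-\alpha}\int_{2\ell}^\infty\br s^{1-k}ds$, with lower limit $0$ if the indicator is omitted. The range $\eta\le\xi/2$ gives at most $C\xi^{-k}\int_\ell^\xi\eta^{1-\alpha}d\eta\le C\xi^{-\alpha}\int_\ell^\infty\eta^{1-k}d\eta$.
\end{proof}

\begin{Lemma}\label{L:far}
Let $\alpha>1$.
\begin{itemize}
\item[(a)] Let $N$ vanish outside $\C\cap\{t\ge\tau\}$, be continuous for $t\ge\tau$, and satisfy $|N|\le C\br r^{-1-\alpha}$. Then $u=I_0(f,g)+L_0N$ has a radiation field. If $N\in L^1(\R^4)$, then $4\pi\int h_u\,d\eta=\int g\,dx+\int N\,dt\,dx$ for every $\omega$.
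\item[(b)] Let $t_n\to\infty$, let $N_n$ vanish outside $\C\cap\{\eta<t_n/4\}$, and let $r^{1+\alpha}|N_n|\le\gamma_n(\eta)$ for $r\ge\eta$. For bounded $(s,x)$ and large $n$,
\[
 t_n^\alpha|L_0N_n(t_n+s,x)|\le C\int\gamma_n\,d\eta .
\]
Suppose also that $\gamma_n=\gamma\in L^1$, and that $r_n^{1+\alpha}N_n(\eta+r_n,r_n\omega)\to N_\infty(\eta,\omega)$ whenever $r_n\to\infty$. Then, locally uniformly in $(s,x)$,
\[
 t_n^\alpha L_0N_n(t_n+s,x)\to\frac{2^{\alpha-1}}{4\pi}\iint N_\infty .
\]
\end{itemize}
\end{Lemma}

\begin{proof}
(a) By Lemma~\ref{L:free}(d), the part of $N$ with $|y|\ge\ell$ contributes $O(\eta\ell^{1-\alpha})$ to $ru$. For the rest of $N$, and in Kirchhoff's formula, we can let $r\to\infty$ directly. This gives
\[
 4\pi h_u=\int_{\omega\cdot y=\tau-\eta}(g-\omega\cdot\nabla f)\,dS+\lim_{\ell\to\infty}\int_{|y|<\ell}N(\eta+\omega\cdot y,y)\,dy .
\]
Integration in $\eta$ gives the last claim.

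(b) Put $y=\rho\omega$ in the definition of $L_0$, and replace $\rho$ by $\eta=t_n+s-|x-\rho\omega|-\rho$. On the support, $\rho=(t_n-\eta)/2+O(1)\ge t_n/3\ge\eta$. There $\partial_\rho\eta\to-2$ and $|x-y|/\rho\to1$ uniformly. Hence
\[
 t_n^\alpha L_0N_n(t_n+s,x)=\frac1{4\pi}\iint\Big(\frac12+o(1)\Big)\Big(\frac{t_n}\rho\Big)^\alpha\rho^{1+\alpha}N_n(\eta+\rho,\rho\omega).
\]
Here $t_n/\rho\le3$, which gives the bound. For fixed $\eta$ we have $t_n/\rho\to2$. The limit follows by dominated convergence along any bounded sequence $(s_n,x_n)$.
\end{proof}

\begin{Lemma}\label{L:conv}
Let $f_1=O(\br t^{-\gamma})$ and $f_2=O(\br t^{-\theta})$ vanish for $t<-1$, where $\gamma>1$ and $0<\theta\le\gamma$. Then $f_1*f_2=O(\br t^{-\theta})$. This also holds for $\gamma=1>\theta$ if $f_1\in L^1$.

If $f_2\cong c_2t^{-\theta}$ and $\theta<\gamma$, then $f_1*f_2\cong c_2(\int f_1)\,t^{-\theta}$. If $\theta=\gamma>1$ and $f_j\cong c_jt^{-\gamma}$ for $j=1,2$, then $f_1*f_2\cong(c_2\int f_1+c_1\int f_2)\,t^{-\gamma}$.
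\end{Lemma}

\begin{proof}
Split $t^\theta\int f_1(s)f_2(t-s)\,ds$ at $s=t/2$. The part with $s<t/2$ is bounded, and by dominated convergence it tends to $c_2\int f_1$ when $c_2$ exists. The other part is at most $Ct^{\theta-\gamma}\int_{-1}^t\br s^{-\theta}ds$, which tends to zero if $\theta<\gamma$. If $\theta=\gamma$, treat it like the first part, with $f_1$ and $f_2$ exchanged.
\end{proof}

\end{document}
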